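\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\Sym}{\mathbf S}
\newcommand{\Alt}{\mathbf A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Braids and Permutations of Exponential Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V. Lin, extending a theorem of E. Artin, found all transitive homomorphisms
of the braid group $B_k$, $k>6$, to the symmetric group $\Sym(n)$ with
$n\le 2k$. We carry the classification to exponentially large $n$.
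If $n<2^{k-5}$, every transitive homomorphism $B_k\to\Sym(n)$ is standard:
it singles out $r\le k/2$ strings and depends on the others only through
abelian invariants. For $k\ge10^5$ we find the exact threshold: in degrees
$n<2^k$ there is, up to conjugation, just one non-standard transitive
homomorphism, the action on the $2^{k-1}$ long diagonals of the $k$-cube.
We obtain the corresponding results for the commutator subgroup $B'_k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Transitive homomorphisms $B_k\to\Sym(n)$ describe the connected $n$-sheeted
coverings of the space of monic complex polynomials of degree $k$ with simple
roots. E. Artin \cite{Art47} listed them for $n=k$, and V. Lin \cite{Lin04}
for $n\le2k$, $k>6$. Beyond $2k$, as far as we know, there have been only
examples, computations for small $k$, and results under additional hypotheses.

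Artin and Lin study the cyclic type of the image of a generator. We count
instead the orbits and fixed points of the commutator subgroups of smaller
braid groups. This works up to exponential degree, and for large $k$ it
locates the first degree in which an action of a new kind appears.

\subsection{Notation and definitions}
We write $\#X$ for the cardinality of $X$, $[a,b]$ for $\{a,a+1,\dots,b\}$,
$\Alt(n)$ for the alternating group, and $\Z_2$ for $\Z/2\Z$. Groups act on
the left. A homomorphism to $\Sym(n)$ is {\em cyclic, transitive} or
{\em primitive} if its image is so.

The canonical generators of $B_k$ are $\sigma_1,\dots,\sigma_{k-1}$, and
$B_j=\langle\sigma_1,\dots,\sigma_{j-1}\rangle$ for $j\le k$. The canonical
epimorphism $\mu\colon B_k\to\Sym(k)$ has kernel $PB_k$. The homomorphism
$\chi\colon B_k\to\Z$, $\sigma_i\mapsto1$, has kernel $B'_k$. The element
$\alpha=\sigma_1\cdots\sigma_{k-1}$ satisfies
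$\alpha\sigma_i\alpha^{-1}=\sigma_{i+1}$ for $i\le k-2$, and $\alpha^k$ is central.

\subsection{Band generators}
For $1\le p<q\le k$ put
$$
\tau_{pq}=\tau_{qp}=(\sigma_{q-1}\cdots\sigma_{p+1})\,\sigma_p\,
(\sigma_{q-1}\cdots\sigma_{p+1})^{-1}.
$$
We recall some well-known properties of these elements (see \cite{BKL98}).
If the $k$ marked points are the vertices of a convex polygon, then
$\tau_{pq}$ is the half-twist about the chord $\{p,q\}$. Disjoint chords give
commuting elements. Any two of $\tau_{pq},\tau_{qr},\tau_{pr}$ generate a
group containing the third. The squares $\tau_{pq}^2$ generate $PB_k$.
With $\delta=\sigma_{k-1}\cdots\sigma_1$ and indices modulo $k$,
\begin{equation}\label{band}
\sigma_i\tau_{ip}\sigma_i^{-1}=\tau_{i+1,p}\quad(p\ne i,i+1),\qquad
\delta\tau_{pq}\delta^{-1}=\tau_{p-1,q-1}.
\end{equation}

For $I\subseteq[1,k]$ let $B_I=\langle\tau_{pq}\mid p,q\in I\rangle$ and
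$B'_I=B_I\cap B'_k$. The increasing bijection $[1,j]\to I$ induces an
isomorphism $B_j\to B_I$ respecting the band generators, by which we identify
these groups. Note that $B'_I$ is trivial if $\#I=2$.

\subsection{Known results}
The only theorems on braid groups that we need, besides standard generators
and relations, are the following one and part $(a)$ of the next.
\medskip

\noindent{\sc Gorin--Lin Theorem} \cite{GorLin69}.
{\sl The group $B'_3$ is generated by $\sigma_2\sigma_1^{-1}$ and
$\sigma_1\sigma_2\sigma_1^{-2}$. The groups $B'_k$, $k\ge5$, are perfect.}
\medskip

\noindent{\sc Lin Theorem} \cite[Theorems A and F]{Lin04}.
{\sl $a)$ For $k\ge5$ the group $B'_k$ has no proper subgroup of index less
than $k$.

$b)$ For $6<k<n\le2k$, non-cyclic transitive homomorphisms $B_k\to\Sym(n)$
exist only if $n=2k$, and then they form three conjugacy classes.}
\medskip

Lin also gave examples in each degree divisible by $k$. Ferman, Nowik,
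Schwartz and Teicher \cite{FNST08} constructed a family in these degrees and
characterized it under additional hypotheses; for $n=3k$, $k>8$, it contains
all the non-cyclic transitive homomorphisms that they call good. See
\cite{Ili09} for a related construction and \cite{MatSuc04} for tables of
subgroups of low index.

Other parts of \cite{Lin04} have been taken much further. Homomorphisms to
braid groups are treated in \cite{KorMar19,CKM19,DHMS26}. After
\cite{CKLP20}, Kolay \cite{Kol21a,Kol21b} determined the smallest non-cyclic
quotients of $B_k$ and $B'_k$; these results concern the order of the image,
not the degree of the action. Exponential lower bounds for the degree are known
for mapping class groups \cite{BGP14} and automorphism groups of free groups
\cite{BKP19}. Braid groups differ from these in having many actions of small
degree. The model for our statement is the classical description of the subgroups
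of small index in $\Alt(k)$ and $\Sym(k)$ \cite[Theorems 5.2A, 5.2B]{DixMor96}.

\subsection{Main results}
Here $k\ge5$.

\begin{Definition}[{\sc standard subgroups and homomorphisms}]
Let $0\le r\le k/2$. Let $B_{k-r,r}$ consist of the braids whose permutations
preserve $[1,k-r]$, and let $N_r$ be the normal closure of $B'_{k-r}$ in
$B_{k-r,r}$. Let $M_r$ consist of the braids whose permutations preserve the
unordered pair of sets $\{[1,k-r],[k-r+1,k]\}$. Thus $M_r=B_{k-r,r}$ unless
$r=k/2$, when $[M_r:B_{k-r,r}]=2$.

A subgroup of $B_k$ is {\em standard of type $r$} if it is conjugate in $B_k$
to a subgroup $H$ with $N_r\subseteq H\subseteq M_r$. A transitive homomorphism
of $B_k$ or $B'_k$ to $\Sym(n)$ is {\em standard} if its point stabilizers are.
\end{Definition}

By Proposition \ref{quotient},
$$
B_{k-r,r}/N_r\cong W_r:=\Z\times(\Z^r\rtimes B_r),
$$
where $B_r$ permutes the coordinates of $\Z^r$. So, for $r<k/2$, the standard
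actions of $B_k$ of type $r$ and degree $n$ are exactly those induced from
transitive actions of degree $n/\binom kr$ of the group $W_r$, which does not
depend on $k$. Type $0$ means cyclic. An action of type $k/2$ is either induced
in this way or is a two-to-one quotient of such an induced action.

\begin{ThmA}
Every subgroup $H\subseteq B_k$ with $[B'_k:H\cap B'_k]<2^{k-5}$ is standard.
In particular, for $n<2^{k-5}$ all transitive homomorphisms $B_k\to\Sym(n)$
and $B'_k\to\Sym(n)$ are standard.
\end{ThmA}

\begin{Definition}[{\sc the homomorphism $\kappa_k$}]
The group $B_k$ acts on the vertex set $\Z_2^k$ of the $k$-cube by quarter turns:
\begin{equation}\label{cube}
\sigma_i(\xi_1,\dots,\xi_k)
=(\xi_1,\dots,\xi_{i-1},\ \xi_{i+1}+1,\ \xi_i,\ \xi_{i+2},\dots,\xi_k).
\end{equation}
This action descends to the set $Q_k=\Z_2^k/\langle(1,\dots,1)\rangle$ of long
diagonals and gives a homomorphism $\kappa_k\colon B_k\to\Sym(2^{k-1})$.
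It is transitive and non-standard (Lemma \ref{Q}).
\end{Definition}

The action of the same rotations on the $2k$ facets is Lin's homomorphism
$\varphi_1$.

\begin{ThmB}
Let $k\ge10^5$. Every subgroup $H\subseteq B_k$ with
$[B'_k:H\cap B'_k]\le2^k$ is standard or fixes a point of $Q_k$. Consequently:

$a)$ a transitive homomorphism $B_k\to\Sym(n)$ with $n<2^k$ is standard, unless
$n=2^{k-1}$ and it is conjugate to $\kappa_k$;

$b)$ the least degree of a non-standard transitive action of $B'_k$ is
$2^{k-1}$ for odd $k$ and $2^{k-2}$ for even $k$.
\end{ThmB}

Below quadratic degree the answer is an explicit list. Given a finite abelian
group $A$ generated by two elements $x,y$, let $B_k$ act on $A\times[1,k]$ by
\begin{equation}\label{model}
\sigma_i(c,j)=
\begin{cases}
(c,i+1)&\text{if }j=i,\\
(c+x,i)&\text{if }j=i+1,\\
(c+y,j)&\text{otherwise.}
\end{cases}
\end{equation}
For cyclic $A$ these are the examples of \cite[Sec.~6]{Lin04}.

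\begin{ThmC}
Let $k\ge11$ and $n<\binom k2$. Every non-cyclic transitive homomorphism
$B_k\to\Sym(n)$ is conjugate to one given by \eqref{model}; in particular, $k$
divides $n$. For $n=dk$ the number of conjugacy classes of such homomorphisms
is the sum of the divisors of $d$.
\end{ThmC}

For $d=2$ this gives Lin's three classes.

\begin{ThmD}
Suppose that $n<2^{k-5}$, or that $k\ge10^5$ and $n<2^{k-1}$. Then every
non-cyclic primitive homomorphism $B_k\to\Sym(n)$ is conjugate to the action,
through $\mu$, on the $r$-subsets of $[1,k]$ for some $r<k/2$ or on the
partitions of $[1,k]$ into two halves. In particular, if also $n>k$, then
neither $\Sym(n)$ nor $\Alt(n)$ is a quotient of $B_k$.
\end{ThmD}

For odd $k$ the homomorphism $\kappa_k$ is primitive, so the bound $2^{k-1}$
is then sharp here as well.

\begin{Remark}
The constant $10^5$ is not optimized. For smaller $k$ we prove only that the
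least degree of a non-standard action of $B_k$ lies between $2^{k-5}$ and
$2^{k-1}$. Some restriction on $k$ in Theorem B is necessary, since the
primitive subgroup $\mathrm{P\Gamma L}_2(8)\subset\Sym(9)$ has index
$240<2^8$. The action of $\Alt(8)\cong\mathrm{GL}_4(2)$ on $15$ points shows
that Theorem A, stated for all $k$, would be false with $2^{k-4}$.
\end{Remark}

\subsection{Strategy and location of proofs}
Put $X=B'_k/(H\cap B'_k)$, and let $m$ be the largest number such that $B'_m$
has a fixed point in $X$.

If $m=2$, we follow a chain of orbits of $B'_3\subset B'_4\subset\cdots$. At each
step the orbit at least doubles or stays the same. An orbit that stays the same
has many disjoint translates, and these make up for the lost doublings. This
gives $\#X\ge2^{k-5}$, and an induction extends the bound to all $m<k/2$
(Sec.~\ref{sec:fixed}).

If $m\ge k/2$ and $X$ is small, we show that a point fixed by $B'_m$ is fixed by
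all of $N_{k-m}$. Theorems A and C follow (Sec.~\ref{sec:A}).

For large $k$ these estimates leave only the case $m=2$ of Theorem B. There some
orbit must double exactly twice in a row. This produces the coordinates of a cube
on that orbit, and we spread them over the whole of $X$ (Sec.~\ref{sec:B}).

\section{Auxiliary results}\label{sec:aux}

\subsection{Three lemmas on the subgroups $B_I$}

\begin{Lemma}\label{union}
If subgroups $U,V\subseteq B_k$ have a common element $s$ with $\chi(s)=1$, then
$\langle U,V\rangle\cap B'_k$ is generated by $U\cap B'_k$ and $V\cap B'_k$.
In particular, $B'_{I\cup J}=\langle B'_I,B'_J\rangle$ whenever $\#(I\cap J)\ge2$.
\end{Lemma}

\begin{proof}
The group $M=\langle U\cap B'_k,V\cap B'_k\rangle$ is normalized by $s$. Hence
$\langle U,V\rangle=M\langle s\rangle$, and this group meets $\ker\chi$ in $M$.
For the last assertion, note that $\langle B_I,B_J\rangle=B_{I\cup J}$ and take
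$s=\tau_{pq}$ with $p,q\in I\cap J$.
\end{proof}

\begin{Lemma}\label{move}
Let $I,J\subseteq[1,k]$ with $\#I=\#J$. There is $g\in B_k$ with $\mu(g)I=J$
such that $gB_Lg^{-1}=B_{\mu(g)L}$ whenever $L\subseteq I$ or $L\supseteq I$.
If this is required only for those $L$ that contain two given points
$p,q\in I$, then $g$ can be chosen in $B'_k$.
\end{Lemma}

\begin{proof}
By \eqref{band}, $\sigma_iB_L\sigma_i^{-1}=B_{\mu(\sigma_i)L}$ unless $L$
contains $i+1$ but not $i$. So $g=\sigma_i$ works if $i\in I$, $i+1\notin I$ and
$J=\mu(\sigma_i)I$. Any $J$ is reached from $I$ by such moves and their inverses.
Finally, $g$ may be multiplied on the right by any power of $\tau_{pq}$.
\end{proof}

In particular, if $I,J\subseteq K$ and $\#I=\#J\ge2$, then $B'_I$ and $B'_J$
are conjugate in $B'_K$. Also, by Lemma \ref{union}, for each $j\in[3,k]$ the groups
$B'_I$ with $\#I=j$ generate $B'_k$.

For $t\ge5$ the next lemma is a weak form of the theorem of \cite{Kol21b}.
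We need $t=4$ too, so we give a proof.

\begin{Lemma}\label{order}
Let $f$ be a non-trivial homomorphism of $B'_l$ to a finite group and let
$3\le t\le l-3$. Then $\#f(B'_t)\ge t!/3$.
\end{Lemma}

\begin{proof}
Put $G_j=f(B'_j)$. Suppose that $G_j$ is normal in $G_{j+1}$ for some $j$ with
$3\le j<t$. The conjugates of $B'_j$ in $B'_{j+1}$ generate $B'_{j+1}$, so
$G_j=G_{j+1}$. Comparing orders, we get $f(B'_I)=f(B'_J)$ whenever $I\subset J$,
$\#I=j$ and $\#J=j+1$. Hence all the $f(B'_I)$ with $\#I=j$ coincide, and
$G_j=G_l$. The group $B'_{[l-2,l]}$ commutes with $B'_j$, so its image is central
in $G_l$. Its conjugates generate $B'_l$, so $G_l$ is abelian. This is impossible,
since $B'_l$ is perfect.

Therefore $[G_{j+1}:G_j]\ge3$ for $3\le j<t$, and Lin Theorem $(a)$ improves this
to $[G_{j+1}:G_j]\ge j+1$ when $j\ge4$. It remains to see that $\#G_3\ge3$.
Conjugation by $\sigma_1\sigma_{l-1}^{-1}\in B'_l$ takes $x=\sigma_2\sigma_1^{-1}$
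to $y=\sigma_1\sigma_2\sigma_1^{-2}$, and $y$ to $x^{-1}y$. Since
$G_3=\langle f(x),f(y)\rangle$ is non-trivial, all three of $f(x)$, $f(y)$,
$f(x^{-1}y)$ are non-trivial, which cannot happen in a group of order $2$.
\end{proof}

\subsection{Counting orbits and fixed points}
All $B'_j$-sets in this subsection and in Sec.~\ref{sec:fixed} are finite and
non-empty. If $O$ is an orbit of $B'_a$ in a $B'_b$-set, $2\le a\le b$, then by
Lemma \ref{union} there is a largest set $I$ such that
$[1,a]\subseteq I\subseteq[1,b]$ and $O$ is $B'_I$-invariant. We denote it by $I(O)$.

\begin{Lemma}\label{translates}
Let $O$ be an orbit of $B'_a$ in a $B'_b$-set $Y$. Put $u=\#I(O)-a$ and
$v=b-\#I(O)$. If $v\le u$, then $\#Y\ge\binom bv\,\#O$.
\end{Lemma}

\begin{proof}
For each $J\subseteq[1,b]$ with $\#J=b-v$, apply Lemma \ref{move} to $I(O)$, $J$
and the points $1,2$. This gives $g\in B'_b$; put $O_J=gO$. The set $O_J$ is
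$B'_J$-invariant and is not $B'_L$-invariant for any $L\supsetneq J$. The group
$B'_A$ is transitive on $O_J$ for one $a$-subset $A\subseteq J$, and hence, by
conjugacy in $B'_J$, for all of them.

Two distinct sets $J,K$ of this kind have at least $b-2v=a+u-v\ge a$ common points.
So $O_J$ and $O_K$ are both orbits of $B'_{J\cap K}$. If they were equal, $O_J$
would be $B'_{J\cup K}$-invariant by Lemma \ref{union}. Hence they are disjoint.
\end{proof}

\begin{Notation}
For a $B'_k$-set $X$ and $I\subseteq[1,k]$ with $\#I\ge2$, let $F_I\subseteq X$ be
the set of fixed points of $B'_I$, and let
$$
E_I=F_I\setminus\bigcup_{l\notin I}F_{I\cup\{l\}}.
$$
By Lemma \ref{move}, $\#E_I$ depends only on $a=\#I$; we denote it by $e(a)$.
Let $m(X)\in[2,k]$ be the largest $m$ with $F_{[1,m]}\ne\varnothing$.
\end{Notation}

By Lemma \ref{union}, every point of $X$ lies in exactly one $E_I$ with
$I\supseteq\{1,2\}$. Thus, for $m=m(X)$,
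\begin{equation}\label{count}
\#X=\sum_{a=2}^{m}\binom{k-2}{a-2}e(a)\ \ge\ \binom{k-2}{m-2}\,\#F_{[1,m]}.
\end{equation}
We shall use the familiar estimates $\binom{2h}h\ge4^h/(2\sqrt h)$ and
$\binom Nj\le2^N/\sqrt N$, and also
\begin{equation}\label{binom}
\binom Nj=N\prod_{i=2}^j\frac{N-j+i-1}{i}\ \ge\ N\,2^{j-1}\qquad(1\le j<N/2).
\end{equation}

\subsection{The groups $B_{m,r}$}
Let $k=m+r$, $m\ge3$, $r\le m$. By \eqref{band}, every $\tau_{ij}$ with $i\le m<j$
is conjugate to $\tau_{mj}$ under $B_m$, and $\tau_{mj}$ is conjugate to $\sigma_m$
under $B_{[m+1,k]}$. Hence for $r\ge1$
\begin{equation}\label{mixed}
B_{m,r}=\langle\,\sigma_m^2,\ \sigma_i\ (i\ne m)\,\rangle.
\end{equation}

\begin{Proposition}\label{quotient}
$B_{m,r}/N_r\cong W_r$. For $r<k/2$, the conjugacy classes of standard subgroups
of type $r$ correspond bijectively to the conjugacy classes of subgroups of $W_r$.
\end{Proposition}

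\begin{proof}
Deleting the first $m$ strings retracts $B_{m,r}$ onto $B_{[m+1,k]}\cong B_r$.
The kernel $K$ contains $N_r$ and is generated by $B_m$ and the $\tau_{ij}^2$ with
$i\le m<j$. In $K/N_r$ the elements $\sigma_1,\dots,\sigma_{m-1}$ have a common
image $s$. It commutes with the image $y_j$ of $\tau_{mj}^2$, because $\sigma_1$
commutes with $\tau_{mj}$. So all the $\tau_{ij}^2$, $i\le m$, have image $y_j$.
For $m<j<j'$ the chords $\{m,j\}$ and $\{m-1,j'\}$ are disjoint, so $y_j$ and
$y_{j'}$ commute.

Now map $K$ to $\Z\times\Z^r$ by the exponent sum of the braid formed by the first
$m$ strings and by the total linking number of each other string with these $m$
strings. Conjugation by $B_{m,r}$ fixes the first coordinate and permutes the others.
So this homomorphism kills $N_r$. It takes $s,y_{m+1},\dots,y_k$ to the standard
basis, which proves the first assertion.

If $r<k/2$ and $N_r\subseteq H\subseteq B_{m,r}$, then $[1,m]$ is the only orbit
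of $\mu(H)$ with more than $k/2$ points. So two such subgroups can be conjugate
only by an element of $B_{m,r}$.
\end{proof}

\section{Fixed points of the subgroups $B'_m$}\label{sec:fixed}

In this section we show that $m(X)\ge k/2$ whenever $\#X<2^{k-5}$.

\begin{Proposition}\label{free}
Let $k\ge3$ and let $X$ be a $B'_k$-set in which $B'_3$ has no fixed point.

$a)$ $\#X\ge2^{k-5}$.

$b)$ If $B'_{k-d}$ is transitive on $X$ and $d\ge10$, then $\#X>2^k$.
\end{Proposition}

\begin{proof}
Let $X_k$ be an orbit of $B'_k$, and for $j=k-1,\dots,3$ let $X_j$ be a smallest
orbit of $B'_j$ in $X_{j+1}$. Then either $X_{j+1}=X_j$ or $\#X_{j+1}\ge2\,\#X_j$.
Put $I_j=I(X_j)\subseteq[1,k]$, and let $t$ be the largest of the numbers $3$ and
$\#I_j-j$, $3\le j\le k$.
\smallskip

\noindent{\bf Claim 1.} {\sl $\#X_t\ge t!/3$.}
\smallskip

For $t=3$ this is the hypothesis. Otherwise $t=\#I_j-j$ for some $j\ge3$. The group
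$B'_{I_j}\cong B'_{j+t}$ acts non-trivially on $X_j$. Its copy of $B'_t$ on the last
$t$ strings centralizes the transitive subgroup $B'_j$. So the image of this copy is
semiregular, and by Lemma \ref{order} all its orbits in $X_j$ have at least $t!/3$
points. If $t\le j$, then $B'_t$ is conjugate to this copy in $B'_{I_j}$, and
$X_t\subseteq X_j$ is one of its orbits. If $t>j$, then $X_t\supseteq X_j$.
The claim follows in both cases.
\smallskip

\noindent{\bf Claim 2.} {\sl $\#X\ge2^{k-2t}\,\#X_t$.}
\smallskip

Let $a\in[t,k]$ be the largest index with $\#X_a\ge2^{a-t}\,\#X_t$. For
$a\le b\le k$, let $u(b)$ and $v(b)$ be the numbers of points of $[a+1,b]$ inside and
outside $I_a$ respectively. Then $u(b)\le t$. We show that $v(k)\le u(k)$.

This is clear if $a=k$. If $a<k$, the maximality of $a$ forces $X_{a+1}=X_a$, so
$u(a+1)-v(a+1)=1$. Suppose that $u(b)=v(b)=v$ for some $b>a$. Then $b=a+2v$ and
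$1\le v\le t\le a$, and Lemma \ref{translates}, applied to the $B'_b$-set $X_b$, gives
$$
\#X_b\ge\binom{a+2v}{v}\#X_a\ge4^v\,\#X_a=2^{b-a}\,\#X_a .
$$
Here the middle inequality follows from $a\ge3$ for $v=1,2$, and from
$\binom{3v}v\ge4^v$ for $v\ge3$. This contradicts the maximality of $a$. Since
$u(b)-v(b)$ changes by $\pm1$ at each step, it stays positive.

Now apply Lemma \ref{translates} with $b=k$, $u=u(k)$ and $v=v(k)$:
$$
\#X\ge\binom kv\#X_a\ge2^{v}\,2^{a-t}\,\#X_t=2^{k-u-t}\,\#X_t\ge2^{k-2t}\,\#X_t .
$$

The two claims give $\#X\ge2^k\,t!/(3\cdot4^t)$. The ratio $t!/(3\cdot4^t)$ is
non-decreasing for $t\ge3$. It equals $2^{-5}$ at $t=3$ and exceeds $1$ at $t=10$.
This proves $(a)$. In case $(b)$ we have $k-d\ge3$ and $X_{k-d}=X$, so
$I_{k-d}=[1,k]$ and $t\ge d$.
\end{proof}

\begin{Proposition}\label{half}
Let $X$ be a $B'_k$-set with $m=m(X)<k/2$. Then $\#X\ge2^{k-5}$. If moreover
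$m\ge3$ and $k\ge10^5$, then $\#X>2^k$.
\end{Proposition}

\begin{proof}
We use induction on $k$; note that $k\ge5$. By Lin Theorem $(a)$, $\#X\ge k$, which
suffices for $k\le8$. By Proposition \ref{free} we may assume that $m\ge3$.

Put $l=k-m$. The group $B'_{[m+1,k]}\cong B'_l$ acts on $F=F_{[1,m]}$, and for this
action $m':=m(F)\le m<l$. By \eqref{count}, $\#X\ge\binom{k-2}{m-2}\#F$. For $k=9$
this is at least $7\cdot5>2^4$. So let $k\ge10$; then $l\ge6$.

If $m'<l/2$, the induction hypothesis and \eqref{binom} give
$$
\#X\ge(k-2)\,2^{m-3}\cdot2^{l-5}=(k-2)\,2^{k-8},
$$
and both assertions follow.

If $m'\ge l/2$, then \eqref{count}, applied to $F$, gives
$$
\#F\ge\binom{l-2}{m'-2}=\frac{m'(m'-1)}{l(l-1)}\binom l{m'}\ge\frac15\binom l{m'},
$$
whence
$$
\#X\ge\frac{(k-2)!}{5\,(m-2)!\;m'!\;(l-m')!}\,.
$$
Write $k=2h+c$ with $c\in\{1,2\}$; then $h\ge4$. We have $l-m'\le m'\le m\le h$, so
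$m\ge k/3>3$ and $l-m'\ge c$. Thus the numbers $m-2$, $m'$, $l-m'$ lie in $[c,h]$.
Their sum is $k-2$, so this triple is majorized by $(h,h-2,c)$. Since the factorial is
logarithmically convex,
$$
\#X\ge\frac{(k-2)!}{5\,h!\,(h-2)!\,c!}\ge\frac{2^{c-2}(h-1)}5\binom{2h}h
\ge\frac{h-1}{40\sqrt h}\;2^k .
$$
The last coefficient is at least $3/80>2^{-5}$, and it exceeds $1$ if $k\ge10^5$.
\end{proof}

\section{Homomorphisms $B_k\to\Sym(n)$, \ $n<2^{k-5}$}\label{sec:A}

From now on $k\ge5$, and $H\subseteq B_k$ is a subgroup such that
$H_0=H\cap B'_k$ has finite index in $B'_k$. We put
$$
X=B'_k/H_0\ \subset\ \wt X=B_k/H_0,\qquad m=m(X).
$$
The $B_k$-set $\wt X$ is the disjoint union of the finite {\em layers}
$\sigma_1^iX$, $i\in\Z$, and a braid $g$ shifts them by $\chi(g)$. So all point
stabilizers lie in $B'_k$. If $m<k$, no conjugate of $B'_{m+1}$ has a fixed point in
$\wt X$, because a power of $\sigma_1$ would move a fixed point of $B'_{m+1}$ to a
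fixed point in $X$. Let $\wt F$ be the set of fixed points of $B'_m$ in $\wt X$.

\begin{Proposition}\label{inv}
Suppose that $k/2\le m<k$ and that $\wt F$ is not $B_{m,k-m}$-invariant. Then
$\#X\ge2^{k-4}$. If $k\ge10^5$, then $\#X>2^k$.
\end{Proposition}

\begin{proof}
The set $\wt F$ is invariant under all $\sigma_i$ with $i\ne m$; in particular it has
the same finite number of points in each layer. By \eqref{mixed}, there is therefore a
point $x$ with
\begin{equation}\label{x}
x\in\wt F,\qquad\sigma_m^{-2}x\notin\wt F.
\end{equation}
Since $m\ge3$, $\sigma_1$ commutes with $\sigma_m$, so such points exist in every layer.

Fix $a$ with $2\le a<m$ and put $w=\sigma_{a+1}^{-1}\sigma_{a+2}^{-1}\cdots\sigma_m^{-1}$.
Choose $x$ satisfying \eqref{x} so that $z=wx$ lies in $X$. Then $z$ is fixed by
$U\cap B'_k$, where
$$
U=wB_mw^{-1}=\langle\sigma_1,\dots,\sigma_{a-1},\
\sigma_{a+1}^{-1}\sigma_a\sigma_{a+1},\ \sigma_{a+2},\dots,\sigma_m\rangle .
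$$

\noindent{\bf Claim 1.} {\sl $z\in E_{[1,a]}$.}
\smallskip

Clearly $z\in F_{[1,a]}$. Suppose that $z\in F_{[1,a]\cup\{l\}}$ with $l>a$. By
Lemma \ref{union} with $s=\sigma_1$, the point $z$ is fixed by $V\cap B'_k$, where
$V=\langle U,\tau_{al}\rangle$.

If $l=a+1$, then $V=B_{m+1}$. If $l>m+1$, then $w$ commutes with $\tau_{al}$ and
$V=wB_{[1,m]\cup\{l\}}w^{-1}$. Both cases contradict the definition of $m$.

Let $a+2\le l\le m+1$. Then $\tau_{al}$ is conjugate to $\tau_{a,a+2}$ by
$\sigma_{l-1}\cdots\sigma_{a+2}\in U$. So $w^{-1}Vw$ contains $B_m$ and the element
$$
w^{-1}\tau_{a,a+2}\,w=\tau_{a+1,m+1}^{2}\;\sigma_a\;\tau_{a+1,m+1}^{-2}.
$$
By \eqref{band}, conjugation by
$(\sigma_{m-2}\cdots\sigma_a)(\sigma_{m-1}\cdots\sigma_{a+1})\in B_m$ takes $\sigma_a$ to
$\sigma_{m-1}$ and $\tau_{a+1,m+1}$ to $\sigma_m$. Hence $w^{-1}Vw$ contains
$\sigma_m^2\sigma_{m-1}\sigma_m^{-2}$, and therefore all of $\sigma_m^2B_m\sigma_m^{-2}$.
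Thus $\sigma_m^2B'_m\sigma_m^{-2}$ fixes $x$, contrary to \eqref{x}.
\smallskip

\noindent{\bf Claim 2.} {\sl $e(a)\ge m-a-1$.}
\smallskip

By Claim 1 we may assume that $a\le m-3$. Let
$\eta=\delta\,(\sigma_1\cdots\sigma_a)\,\sigma_1^{1-k-a}\in B'_k$. As in the proof of
Lemma \ref{move}, conjugation by $\sigma_1\cdots\sigma_a$ takes the groups $B_L$ with
$L\supseteq[1,a]$ to the groups $B_L$ with $L\supseteq[2,a+1]$. Conjugation by $\delta$
takes the latter family back to the former. So $\eta$ preserves $E_{[1,a]}$. Moreover,
$\eta\sigma_i\eta^{-1}=\sigma_{i-1}$, and hence $\eta F_{[i,i+2]}=F_{[i-1,i+1]}$, for
$i\ge a+2$.

The description of $U$ shows that $z\in F_{[i,i+2]}$ for $a+2\le i\le m-1$. Hence
$\eta^jz\in F_{[a+1,a+3]}$ for $1\le j\le m-a-2$. On the other hand,
$z\notin F_{[a+1,a+3]}$, by Lemma \ref{union} with $s=\sigma_{a+2}$ and the equality
$\langle U,\sigma_{a+1}\rangle=B_{m+1}$. So the $\eta$-orbit of $z$ has at least
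$m-a-1$ points, which proves the claim.
\smallskip

Put $N=k-2$. Since also $e(m)\ge1$, the two claims and \eqref{count} give
$$
\#X\ge\sum_{j=0}^{m-2}\binom Nj\max(1,\,m-3-j).
$$
As $m-2\ge N/2-1$, all $j<N/2$ occur in this sum, and so $\#X\ge2^{N-2}=2^{k-4}$.
For $j\le N/2-18$ we have $m-3-j\ge16$. Hence for $k\ge10^5$
$$
\#X\ge16\cdot2^N\Bigl(\frac12-\frac{18}{\sqrt N}\Bigr)>2^{N+2}=2^k,
$$
as required.
\end{proof}

\begin{Lemma}\label{sandwich}
If $m=k$, or if $k/2\le m<k$ and $\wt F$ is $B_{m,k-m}$-invariant, then $H$ is standard
of type $r=k-m$.
\end{Lemma}

\begin{proof}
If $m=k$, then $H\supseteq B'_k=N_0$. Let $m<k$ and $S=[1,m]$. The invariance of $\wt F$
implies that $N_r$ fixes $\wt F$ pointwise. After conjugating $H$ we may assume that
$N_r\subseteq H_0$.

Let $h\in H$ and $T=\mu(h)S$. By Lemma \ref{move} there is $g$ with $\mu(g)S=T$ and
$gB_Sg^{-1}=B_T$. Then $h^{-1}g\in B_{m,r}$, so
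$$
B'_T\subseteq gN_rg^{-1}=hN_rh^{-1}\subseteq H_0 .
$$
By Lemma \ref{union} and the definition of $m$, either $T=S$ or $\#(S\cap T)\le1$.

If $\#(S\cap T)=1$, then $\mu(B'_T)\subseteq\mu(H)$ contains a $3$-cycle through the common
point. It moves $S$ to a set that meets $S$ in exactly $m-1\ge2$ points, contrary to what
has just been proved. So $T$ is equal to $S$ or disjoint from it. Since $m\ge k/2$, this
means that $h\in M_r$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\#X<2^{k-5}$, then $m\ge k/2$ by Proposition \ref{half}. By Proposition \ref{inv},
the hypothesis of Lemma \ref{sandwich} holds. For the statement on homomorphisms, note
that $[B'_k:H_0]\le[B_k:H]$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $k\ge11$ we have $\binom k2\le2^{k-5}$, and $[B_k:M_r]\ge\binom k2$ for
$2\le r\le k/2$. By Theorem A, the homomorphism is standard of type $1$. By
Proposition \ref{quotient}, $k$ divides $n$, and the conjugacy classes in question
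correspond to the subgroups of index $d=n/k$ in the group $W_1\cong\Z^2$, whose basis is
given by $\sigma_{k-1}^2$ and $\sigma_1$. The number of such subgroups is the sum of the
divisors of $d$.

Given one of them, let $A$ be the quotient group and let $x,y$ be the images of
$\sigma_{k-1}^2,\sigma_1$. Formula \eqref{model} respects the braid relations, and these two
braids act on the block $A\times\{k\}$ as the translations by $x$ and $y$. So \eqref{model}
is the corresponding induced action.
\end{proof}

\section{Homomorphisms $B_k\to\Sym(n)$, \ $n<2^k$}\label{sec:B}

\subsection{Diagonals of the cube}

\begin{Lemma}\label{Q}
Let $a\ge5$.

$a)$ The action of $B_a$ on $Q_a$ is transitive, and it is primitive for odd $a$. The group
$B'_a$ is transitive for odd $a$ and has two orbits of size $2^{a-2}$ for even $a$.

$b)$ No standard subgroup of $B_a$ fixes a point of $Q_a$.

$c)$ A subgroup of index less than $a\,2^{a-2}$ in $B'_a$ fixes at most one point of $Q_a$.
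\end{Lemma}

\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_a$ be the standard basis of $\Z_2^a$. The action
\eqref{cube} is affine with linear part $\mu$, and $\tau_{ij}^2$ is the translation by
$\mathbf e_i+\mathbf e_j$. So is $\tau_{ip}^2\tau_{pj}^{-2}$ for $p\ne i,j$. Thus
$PB_a\cap B'_a$ induces all translations by vectors of even weight, while each $\sigma_i$
changes the parity of the weight. For odd $a$ these translations are transitive on $Q_a$,
and $Q_a$ is an irreducible $\Sym(a)$-module. This gives $(a)$.

A standard subgroup contains a conjugate of $\sigma_1^2\sigma_2^{-2}$, which is a non-trivial
translation of $Q_a$. This gives $(b)$.

Let $q\ne q'$ be points of $Q_a$. The $\Alt(a)$-orbit of $q-q'$ has at least $a$ elements.
The group $PB_a\cap B'_a$ preserves this difference and moves $q$ to at least $2^{a-2}$
points. So the $B'_a$-orbit of the pair $(q,q')$ has at least $a\,2^{a-2}$ elements, which
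gives $(c)$.
\end{proof}

For a function $f$ on a $B_j$-set and $g\in B_j$, we write $fg$ for the function
$z\mapsto f(gz)$.

\begin{Lemma}\label{local}
Let $j\ge5$, and let $O\subseteq X$ be a $B'_j$-orbit consisting of two $B'_{j-1}$-orbits,
each of which consists of two $B'_{j-2}$-orbits. Put $\wt O=B_jO\subseteq\wt X$. There are
$c\in\Z_2$ and functions $\xi_1,\dots,\xi_j\colon\wt O\to\Z_2$, with $\xi_j$ non-constant
on $O$, such that for $1\le i<j$
$$
\xi_i\sigma_i=\xi_{i+1}+c,\qquad\xi_{i+1}\sigma_i=\xi_i,\qquad
\xi_l\sigma_i=\xi_l\quad(l\ne i,i+1).
$$
\end{Lemma}

\begin{proof}
For $2\le i\le j$, intersection with $X$ matches the $B_i$-orbits in $\wt O$ with the
$B'_i$-orbits in $O$. Let $\xi_j$ be the indicator function of one of the two
$B_{j-1}$-orbits, and put $\xi_l=\xi_j\sigma_{j-1}\cdots\sigma_l$. The second relation holds
by definition. The third holds because $\sigma_{j-1}\cdots\sigma_l$ conjugates $\sigma_i$
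into $B_{j-1}$ when $i\ne l-1,l$.

The element $\sigma_{j-1}$ centralizes $B_{j-2}$ and so permutes its four orbits. Hence
$\xi_j$, $\xi_{j-1}=\xi_j\sigma_{j-1}$ and $\xi_{j-1}\sigma_{j-1}$ are functions on this
four-element set, each taking both values twice. The difference $\xi_{j-1}-\xi_j$ is not
constant. For otherwise $B_j$ would permute the two level sets of $\xi_j$, and $B'_j$ would
preserve each of them, although it is transitive on $O$. Consequently
$\xi_{j-1}\sigma_{j-1}-\xi_{j-1}$ is not constant either.

Up to adding a constant, only three functions on four points take both values twice; here
they are $\xi_j$, $\xi_{j-1}$ and $\xi_j+\xi_{j-1}$. So there are $\varepsilon,c\in\Z_2$
such that
\begin{equation}\label{eps}
\xi_i\sigma_i=\xi_{i+1}+\varepsilon\xi_i+c
\end{equation}
for $i=j-1$. Composing \eqref{eps} with $\sigma_{i-1}\sigma_i$ and using the braid relation,
we obtain \eqref{eps} with $i-1$ in place of $i$. So it holds for all $i$.

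If $\varepsilon=1$, then modulo constants
$$
\xi_1\sigma_1\sigma_2\sigma_1\equiv\xi_2+\xi_3,\qquad
\xi_1\sigma_2\sigma_1\sigma_2\equiv\xi_1+\xi_2+\xi_3 .
$$
Then $\xi_1$, and hence $\xi_j$, would be constant. Therefore $\varepsilon=0$.
\end{proof}

\subsection{Actions in which $B'_3$ has no fixed point}
In the next three lemmas we assume that
\begin{equation}\label{hyp}
k\ge10^5,\qquad m(X)=2,\qquad\#X\le2^k.
\end{equation}
By Proposition \ref{free}$(a)$, every orbit of $B'_j$ in $X$, $j\ge3$, has at least $2^{j-5}$
points. Let $Z_a$ be the set of points of $\wt X$ whose stabilizer in $B_a$ fixes a point
of $Q_a$.

\begin{Lemma}\label{seed}
$Z_j\ne\varnothing$ for some $j\ge k-100$.
\end{Lemma}

\begin{proof}
Say that an orbit of $B'_j$ in $X$ {\em splits} if $B'_{j-1}$ is intransitive on it.
\smallskip

\noindent{\bf Claim.} {\sl If $j\ge k-100$ and a $B'_j$-orbit $O$ with $\#O\le2^{j+10}$
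splits, then every $B'_{j-1}$-orbit $O'\subset O$ splits.}
\smallskip

Otherwise Lemma \ref{translates} applies to $O'\subset O$ with $a=j-2$, $b=j$ and $u=v=1$.
It gives $\#O\ge j\,2^{j-6}>2^{j+10}$, since $j>2^{16}$.
\smallskip

Start with $O=X$ and the least $j$ such that $B'_j$ is transitive on $X$. Then $O$ splits.
By Proposition \ref{free}$(b)$ we have $j\ge k-9$, so $\#O\le2^{j+9}$. Applying the Claim
twice, we see that all orbits of $B'_{j-1}$ and of $B'_{j-2}$ in $O$ split. If $B'_{j-2}$
has five or more orbits in $O$, replace $O$ by a smallest one and $j$ by $j-2$, and repeat.

Each replacement multiplies $\#O/2^j$ by at most $4/5$. This ratio starts at no more than
$2^9$ and is never less than $2^{-5}$. As $(5/4)^{44}>2^{14}$, the process stops after fewer
than $44$ replacements. We then have $j\ge k-100$, $\#O\le2^{j+9}$, and $O$ satisfies the
hypothesis of Lemma \ref{local}. Let $\xi=(\xi_1,\dots,\xi_j)$ and $c$ be given by that lemma.

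Suppose that $c=0$. Then $\xi$ is equivariant for the action of $B_j$ that permutes the
coordinates. So it maps $O$, with fibers of equal size, onto the set of vectors of some weight
$r$, $0<r<j$. Adding $1$ to all $\xi_i$ if necessary, we may assume that $r\le j/2$. The fiber
over $(0,\dots,0,1,\dots,1)$ is $B'_{j-r}$-invariant, and \eqref{binom} implies
$\binom jr\ge j\,2^{r-2}$. Hence
$$
\#O\ge\binom jr2^{j-r-5}\ge j\,2^{j-7}>2^{j+9},
$$
a contradiction. So $c=1$. Then $\xi$ is equivariant for the action \eqref{cube}, and
$O\subseteq Z_j$.
\end{proof}

\begin{Lemma}\label{product}
Let $3\le a\le3000$.

$a)$ Every orbit of $B'_a$ in $\wt X$ has at most $2^{a+5}$ points.

$b)$ Every orbit of $B'_a\times B'_{[a+2,k]}$ in $X$ has at least $2^{k-11}$ points.
\end{Lemma}

\begin{proof}
Let $b$ be $k-a$ or $k-a-1$, and let $\Gamma=B'_{[k-b+1,k]}\cong B'_b$. This group
centralizes $B'_a$ and so permutes its orbits in $X$. We claim that every such orbit $O$ has
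at least $2^{b-5}$ translates under $\Gamma$.

Otherwise Proposition \ref{half}, applied to the set of translates, shows that one of them is
preserved by a group $B'_L\subseteq\Gamma$ with $l=\#L\ge b/2$. On this translate $B'_L$ acts
non-trivially, since $m(X)=2$. Its image is semiregular, since it centralizes a transitive
group. By Lemma \ref{order}, $\#O\ge(l-3)!/3$. But $l-3>k/3$, so this exceeds $2^k$, which
proves the claim.

Taking $b=k-a$ we get $(a)$ in $X$, and hence in every layer, because $\sigma_1$ normalizes
$B'_a$. Taking $b=k-a-1$ and using $\#O\ge2^{a-5}$ we get $(b)$.
\end{proof}

\begin{Lemma}\label{global}
There is a $B_k$-equivariant map $\wt X\to Q_k$.
\end{Lemma}

\begin{proof}
Dropping the last coordinate gives a $B_a$-equivariant map $Q_{a+1}\to Q_a$. So
$Z_{a+1}\subseteq Z_a$, and by Lemma \ref{seed} the sets $Z_a$ with $a\le3000$ are non-empty.
Each $Z_a$ is invariant under $B_a\times B_{[a+1,k]}$. Hence $Z_a\setminus Z_{a+1}$ is
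invariant under $B_a\times B_{[a+2,k]}$. If this difference is non-empty, it meets $X$, and by
Lemma \ref{product}$(b)$ it does so in at least $2^{k-11}$ points.

These differences are pairwise disjoint and $\#X\le2^k$. So at most $2^{11}$ of the $2800$
differences with $200\le a<3000$ are non-empty. Fix $a$ in this range with $Z_a=Z_{a+1}$. This
set is invariant under $B_{a+1}$ and $B_{[a+1,k]}$, which generate $B_k$. Therefore
$Z_a=Z_{a+1}=\wt X$.

Since $2^{a+5}<a\,2^{a-2}$, Lemmas \ref{product}$(a)$ and \ref{Q}$(c)$ show that the stabilizer
in $B_a$ of any $z\in\wt X$ fixes exactly one point $\phi_a(z)\in Q_a$. In the same way we
define $\phi_{a+1}(z)\in Q_{a+1}$. By uniqueness, $\phi_{a+1}$ is $B_{a+1}$-equivariant,
$\phi_a$ is its composition with the projection $Q_{a+1}\to Q_a$, and $\phi_a\sigma_l=\phi_a$
for $l>a$.

The functions $d_i=\xi_i+\xi_{i+1}$, $1\le i<k$, are coordinates on $Q_k$. In them the action
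\eqref{cube} reads
\begin{equation}\label{d}
\begin{gathered}
d_i\sigma_i=d_i+1,\qquad d_i\sigma_{i+1}=d_i+d_{i+1}+1,\qquad d_{i+1}\sigma_i=d_i+d_{i+1},\\
d_i\sigma_l=d_i\quad(|i-l|\ge2).
\end{gathered}
\end{equation}
So we must find functions $d_1,\dots,d_{k-1}$ on $\wt X$ that satisfy \eqref{d}.

Let $d_1(z),d_2(z)$ be the first two such coordinates of $\phi_a(z)$, or equivalently of
$\phi_{a+1}(z)$. The relations \eqref{d} with $i=1$ hold; for the last one, use $\phi_{a+1}$
if $3\le l\le a$ and $\phi_a$ if $l>a$. The equivariance of $\phi_{a+1}$ also gives
$d_2\sigma_1\sigma_2=d_1$, whence $d_2\alpha=d_1$. So we may put $d_i=d_1\alpha^{1-i}$ for all $i$.

Since $\alpha^k$ is central, $\alpha^{1-i}\sigma_l=\sigma_{l'}\alpha^{1-i}$ whenever
$l,l'\in[1,k-1]$ and $l'\equiv l+1-i\pmod k$. If $|i-l|\ge2$, such an $l'$ exists and lies in
$[3,k-1]$. Hence composing the relations for $i=1$ with $\alpha^{1-i}$ gives all of \eqref{d}.
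\end{proof}

\subsection{Proofs of Theorems B and D}

\begin{proof}[Proof of Theorem B]
Let $k\ge10^5$ and $\#X\le2^k$. By Proposition \ref{half}, either $m\ge k/2$ or $m=2$. In the
first case $H$ is standard, by Proposition \ref{inv} and Lemma \ref{sandwich}. In the second
case \eqref{hyp} holds, and $H_0$ fixes a point of $Q_k$ by Lemma \ref{global}. This point is
unique by Lemma \ref{Q}$(c)$. Since $H$ normalizes $H_0$, it fixes the same point.

Thus a non-standard transitive $B_k$-set with $n<2^k$ points maps equivariantly onto $Q_k$. So
$2^{k-1}$ divides $n$, and the map is a bijection. This proves $(a)$. Likewise, a non-standard
transitive $B'_k$-set with at most $2^k$ points maps onto a $B'_k$-orbit in $Q_k$, and $(b)$
follows from Lemma \ref{Q}$(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Theorems A and B, a point stabilizer is standard of some type $r$, and $r\ge1$ because the
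homomorphism is non-cyclic. Being a maximal subgroup, the stabilizer is conjugate to $M_r$.
This gives the listed actions. Their images have order at most $k!$, which is less than $n!/2$
when $n>k$.
\end{proof}

\begin{thebibliography}{MatSuc04}

\bibitem[Art47]{Art47} E. Artin, {\em Braids and permutations},
Ann. of Math. {\bf 48} (1947), 643--649.

\bibitem[BKP19]{BKP19} B. Baumeister, D. Kielak and E. Pierro,
{\em On the smallest non-abelian quotient of $\mathrm{Aut}(F_n)$},
Proc. London Math. Soc. {\bf 118} (2019); arXiv:1705.02885.

\bibitem[BGP14]{BGP14} A. J. Berrick, V. Gebhardt and L. Paris,
{\em Finite index subgroups of mapping class groups},
Proc. London Math. Soc. {\bf 108} (2014), 575--599.

\bibitem[BKL98]{BKL98} J. Birman, K. H. Ko and S. J. Lee,
{\em A new approach to the word and conjugacy problems in the braid groups},
Adv. Math. {\bf 139} (1998), 322--353.

\bibitem[CKM19]{CKM19} L. Chen, K. Kordek and D. Margalit,
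{\em Homomorphisms between braid groups}, arXiv:1910.00712.

\bibitem[CKLP20]{CKLP20} A. Chudnovsky, K. Kordek, Q. Li and C. Partin,
{\em Finite quotients of braid groups}, Geom. Dedicata {\bf 207} (2020), 409--416.

\bibitem[DHMS26]{DHMS26} R. De Pool, P. Huxford, D. Minahan and J. Schillewaert,
{\em Rigidity of maps between configuration spaces}, arXiv:2607.05826.

\bibitem[DixMor96]{DixMor96} J. D. Dixon and B. Mortimer, {\em Permutation Groups},
Graduate Texts in Math. 163, Springer, 1996.

\bibitem[FNST08]{FNST08} A. Ferman, T. Nowik, R. Schwartz and M. Teicher,
{\em New permutation representations of the braid group}, arXiv:0811.4204.

\bibitem[GorLin69]{GorLin69} E. A. Gorin and V. Ya. Lin,
{\em Algebraic equations with continuous coefficients and some problems of the
algebraic theory of braids}, Mat. Sb. {\bf 78} (1969), 579--610.

\bibitem[Ili09]{Ili09} V. V. Iliev,
{\em On certain permutation representations of the braid group}, arXiv:0910.1727.

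\bibitem[Kol21a]{Kol21a} S. Kolay,
{\em Smallest non-cyclic quotients of braid and mapping class groups}, arXiv:2110.02162.

\bibitem[Kol21b]{Kol21b} S. Kolay,
{\em Smallest nontrivial quotients of the commutator subgroup of braid groups},
arXiv:2110.01782.

\bibitem[KorMar19]{KorMar19} K. Kordek and D. Margalit,
{\em Homomorphisms of commutator subgroups of braid groups}, arXiv:1910.06941.

\bibitem[Lin04]{Lin04} V. Lin, {\em Braids and permutations}, arXiv:math/0404528.

\bibitem[MatSuc04]{MatSuc04} D. Matei and A. I. Suciu,
{\em Counting homomorphisms onto finite solvable groups}, arXiv:math/0405122.

\end{thebibliography}

\end{document}
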